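\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
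\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Hvan}{H_{\mathrm{van}}}
\newcommand{\Hrel}{H_{\mathrm{rel}}}

\begin{document}

\title{Fano manifolds without Landau--Ginzburg mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\geq 1$ we construct a complex Fano manifold whose Hodge diamond is supported on exactly the three columns $p-q=0,\pm k$. When $k\geq 3$, the resulting gap in Hochschild homology is incompatible with the hard Lefschetz theorem for Landau--Ginzburg models. It follows that in every sufficiently large dimension there is a Fano manifold with no smooth quasi-projective mirror satisfying the Hodge number symmetry of Katzarkov, Kontsevich and Pantev. These examples are rigid hypersurfaces in smooth toric Fano varieties. We also show that the Hochschild numbers of Fano manifolds in positive degrees satisfy no nontrivial universal homogeneous inequality.
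\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

Mirror symmetry predicts that every Fano manifold $X$ has a Landau--Ginzburg mirror. This is a smooth quasi-projective variety $Y$ with a regular function $w:Y\to\bA^1$ whose Fukaya--Seidel category is equivalent to the derived category of coherent sheaves on $X$. The prediction grew out of the work of Kontsevich \cite{Kontsevich}, Givental \cite{Givental}, and Hori and Vafa \cite{HV}. We refer to the introduction of \cite{PS} for a statement, and to \cite[Section 2.1]{KKP} for the precise notion of a mirror pair, in which $w$ is required to have compact critical locus.

The analogous prediction for Calabi--Yau manifolds has well-known exceptions: the mirror of a rigid Calabi--Yau threefold could not carry a K\"ahler class \cite{CDP}. The same difficulty arises for quasi-Fano manifolds \cite{Lee}. To our knowledge, no exception of this kind has been found among Fano manifolds. The purpose of this paper is to show that they exist, and that they can be recognized from their Hodge numbers alone.

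\subsection*{Mirror symmetry for Hodge numbers}

For a smooth projective variety $X$, the dimensions of the Hochschild homology groups are the column sums of the Hodge diamond,
\[
h_j(X):=\dim HH_j(X)=\sum_{p-q=j}h^{p,q}(X).
\]
We call them the \emph{Hochschild numbers} of $X$. Katzarkov, Kontsevich and Pantev \cite{KKP} attached Hodge numbers $f^{p,q}(Y,w)$ to a tamely compactified Landau--Ginzburg model. These refine the Betti numbers of the pair formed by $Y$ and a general fiber $w^{-1}(b)$. They conjectured that $h^{p,q}(X)=f^{\dim X-p,q}(Y,w)$ for a mirror pair. Summing along columns gives the identity
\begin{equation}\label{eqn:mirror}
h_j(X)=\dim H^{\dim X+j}(Y,w^{-1}(b);\bQ)\qquad\text{for all }j\in\bZ,
\end{equation}
which is also what homological mirror symmetry predicts on Hochschild homology \cite[Section 3.1]{KKP}.

Mirrors with the expected Hodge numbers exist for all del Pezzo surfaces, by Lunts and Przyjalkowski \cite{LP}, and for all Fano threefolds, by Cheltsov and Przyjalkowski \cite{CP}, building on work of Harder \cite{Harder}. In higher dimensions, Przyjalkowski and Shramov \cite{PS} matched one of the Hodge numbers for complete intersections. Harder and Lee \cite{HL} proved a version of the conjecture for nef toric complete intersections in which $Y$ is allowed to be an orbifold and its twisted sectors are counted.

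We say that $(Y,w)$ is a \emph{numerical mirror} of $X$ if it has no critical points at infinity, in either of two standard senses, and the analog of \eqref{eqn:mirror} holds up to some shift of degrees (see Definition \ref{def:numerical_mirror}). This is a weak requirement. The variety $Y$ must be smooth and quasi-projective, but it need not be Calabi--Yau, and it may have any dimension.

\begin{thmx}[See Theorem \ref{thm:no_mirror}]\label{thm:A}
In every sufficiently large dimension there is a Fano manifold $X$ with no numerical mirror. One can take $X$ to be an infinitesimally rigid hypersurface in a smooth toric Fano variety, with $-K_X$ very ample.
\end{thmx}

\begin{rem*}
The conjecture of \cite{KKP} is a statement about mirror pairs. Theorem \ref{thm:A} disproves the expectation that every Fano manifold belongs to a pair for which that statement holds. In particular, the conjecture of \cite{KKP} and the conjecture that every Fano manifold with very ample anticanonical class has a Landau--Ginzburg model with a smooth tame compactification \cite[Conjecture 3.10]{Ovcharenko} cannot both be true for the same notion of mirror. Likewise, $D^b(X)$ is not the Fukaya--Seidel category of a tame Landau--Ginzburg model, for any definition of that category whose Hochschild homology is the relative cohomology in \eqref{eqn:mirror}. On the other hand, the theorem of \cite{HL} does apply to our examples (Remark \ref{rem:orbifold}). Thus the orbifolds in that theorem cannot be avoided, even when $X$ and its ambient toric variety are smooth and Fano.
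\end{rem*}

\subsection*{Gaps in the Hodge diamond}

The cohomology of a Landau--Ginzburg model satisfies the hard Lefschetz theorem. So if $X$ has a numerical mirror, then
\begin{equation}\label{eqn:unimodal}
h_j(X)\geq h_{j+2}(X)\qquad\text{for all }j\geq 0.
\end{equation}
We show that these inequalities fail in the strongest possible way.

\begin{thmx}[See Theorem \ref{thm:main} and Corollary \ref{cor:dense}]\label{thm:B}
For every $k\geq 1$ there is a Fano manifold $X$ such that $h_j(X)\neq 0$ if and only if $j\in\{0,k,-k\}$. Furthermore, for every $r\geq 1$ the rays through the vectors $(h_1(X),\ldots,h_r(X))$, as $X$ ranges over all Fano manifolds, are dense in $\bR_{\geq 0}^r$.
\end{thmx}

Without the Fano condition, gaps of this kind are familiar, and they can be produced from finite quotients; see Schreieder \cite{Schreieder} for a systematic study. A related phenomenon on the mirror side is the failure of unimodality for stringy Betti numbers, found by Musta\c{t}\u{a} and Payne \cite{MP}. Our starting point is also a finite quotient, namely the triple cover
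\[
\Sigma=\{t^3=y_1\cdots y_{3k},\ y_1+\cdots+y_{3k}=0\}\subset\bP(k,1,\ldots,1)
\]
of $\bP^{3k-2}$. It is a quotient of a Fermat cubic, and its only cohomology off the middle column has rank two and lies in the columns $p-q=\pm k$. The difficulty is to move this cohomology into a variety which is both smooth and Fano without filling in the other columns.

\subsection*{Fano models of toric singularities}

The variety $\Sigma$ has Du Val singularities in codimension two when $k\geq2$, so none of its resolutions has relatively ample anticanonical class. We therefore replace resolutions by morphisms with fibers of large dimension. The main technical step is the following.

\begin{thmx}[See Theorem \ref{thm:fano_model}]\label{thm:C}
For all $d,n\geq 1$, the affine variety $B=\{t^d=y_1\cdots y_n\}$ is the target of a projective toric morphism $W\to B$ such that $W$ is smooth, $\cO(W)=\cO(B)$, and $-K_W$ is ample.
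\end{thmx}

We first show that the existence of such a model passes from an affine variety to its quotient by a $\Gm$-action with weights in $\{-1,0,1\}$. We then obtain $B$ from an affine space by a tower of quotients of this kind. The first step combines two standard constructions. One is the compactification of a $\Gm$-action by its two GIT quotients, as in Lerman's symplectic cuts \cite{Lerman} and Thaddeus' master space \cite{Thaddeus}. The other is the approximation of $B\Gm$ by large projective spaces \cite{Totaro}. To pass from $W$ to a compact Fano manifold we use the Cayley trick with many extra linear equations, an idea due to Kiem, Kim, Lee and Lee \cite{KKLL}.

\subsection*{Further questions}

Our examples have very large dimension and Picard rank, and we have not tried to minimize either. A Fano manifold with $h_3\neq 0$ has dimension at least five.

\begin{quest}
What is the least dimension in which \eqref{eqn:unimodal} fails for a Fano manifold? Can it fail in Picard rank one?
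\end{quest}

Our obstruction uses the $\bZ$-grading on $HH_\ast(X)$. It says nothing about the opposite direction of mirror symmetry, which compares the Fukaya category of $X$ with the $\bZ/2\bZ$-graded category of matrix factorizations of $w$.

\begin{quest}
Does that direction of mirror symmetry hold for the manifolds of Theorem \ref{thm:A}, with $Y$ a smooth variety?
\end{quest}

\subsubsection*{Context}
We work over $\bC$, and constructible sheaves are taken in the analytic topology. We write line bundles additively and usually omit pullbacks from the notation. We put $[n]=\{1,\ldots,n\}$. A \emph{split surjection} of algebraic groups is a homomorphism which admits a homomorphic section.

\section{Fano models of affine toric varieties}

In this section we prove Theorem \ref{thm:C}. The argument is an induction, and we begin by recording the structure which is carried along.

\begin{defn}\label{def:fano_model}
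Let $\bT$ be a torus acting on an affine variety $Z$. A \emph{Fano model} of $Z$ is a smooth toric variety $W$, whose dense torus is a product $\bT\times\bS$, together with a projective morphism $f:W\to Z$ such that
\begin{enumerate}
\item $f$ is $\bT$-equivariant and $\bS$-invariant,
\item $f^\ast:\cO(Z)\to\cO(W)$ is an isomorphism, and
\item $-K_W$ is ample.
\end{enumerate}
\end{defn}

Note that $f$ is surjective, because it is proper and dominant. Fix $d,n\geq1$, let
\[
B=\{t^d=y_1\cdots y_n\}\subset\bA^{n+1},
\]
and let $T_B\subset B$ be the torus of points with nonzero coordinates. It acts on $B$ by multiplication.

\begin{thm}\label{thm:fano_model}
There is a torus $\bT$ and a split surjection $\bT\to T_B$ such that $B$, regarded as a $\bT$-variety, has a Fano model.
\end{thm}

\subsection{Semifree quotients}

Let $\bT$ act on an affine variety $Z=\Spec R$. A cocharacter $\lambda$ of $\bT$ defines a grading $R=\bigoplus_{e\in\bZ}R_e$.

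\begin{defn}
We call $Z\to\Spec R_0$ a \emph{semifree quotient} if $R$ is generated by finitely many $\bT$-eigenvectors, each of degree $-1$, $0$ or $1$. A \emph{semifree tower} is a finite composition of semifree quotients for the same torus $\bT$.
\end{defn}

\begin{prop}\label{prop:step}
Let $Z\to Z_0$ be a semifree quotient. If $Z$ has a Fano model, then so does $Z_0$.
\end{prop}

We will use the following criterion here and again in Section \ref{sect:examples}.

\begin{lem}\label{lem:ample}
Let $Z'$ be projective over an affine variety $Z_0$, let $H$ be very ample on $Z'$, and let $f':W'\to Z'$ be proper. Let $L$ be a globally generated line bundle on $W'$ which is ample on the fibers of $f'$. Then $W'$ is projective over $Z_0$, and $L+jH$ is ample for all $j\geq1$.
\end{lem}

\begin{proof}
The bundle $L+jH$ is globally generated and has positive degree on every complete curve. The proper morphism $W'\to\bP^N\times Z_0$ which it defines therefore contracts no curve, so it is finite.
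\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Let $f:W\to Z$ be a Fano model. Fix generators of $R$ as in the definition. The letter $g$ will range over the generators of degree $1$, and $g'$ over those of degree $-1$. For $e\geq0$, the $R_0$-module $R_e$ is generated by products of $e$ of the $g$, and $R_{-e}$ is generated by products of $e$ of the $g'$.

\medskip
\noindent\textit{Step 1: A compactification of the quotient.}
Let $M\geq 2$ be an integer, to be chosen later. We grade
\[
A=R[a_1,\ldots,a_M,b_1,\ldots,b_M]
\]
by $\bZ^2$, placing $R_e$ in bidegree $(e,-e)$, the $a_i$ in bidegree $(1,0)$, and the $b_j$ in bidegree $(0,1)$. This is an action of $G=\Gm^2$ on $Z\times\bA^{2M}$, in which $(\sigma,\tau)$ acts on $Z$ through $\lambda(\sigma/\tau)$. The same formula gives an action on $W\times\bA^{2M}$.

The space $A_{(l,l)}$ is spanned by products of an element of $R_e$, a monomial of degree $l-e$ in the $a_i$, and a monomial of degree $l+e$ in the $b_j$, where $|e|\leq l$. Hence $A_{(0,0)}=R_0$, and the $R_0$-algebra $\bigoplus_{l\geq0}A_{(l,l)}$ is generated by the elements
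\[
a_ib_j,\qquad g\,b_ib_j,\qquad g'a_ia_j
\]
of bidegree $(1,1)$. Thus $Z'=\Proj\bigoplus_l A_{(l,l)}$ is projective over $Z_0$, and $H=\cO(1)$ is very ample.

Let $U\subset Z\times\bA^{2M}$ be the open set on which these elements do not all vanish. It is the union of the affine charts
\begin{equation}\label{eqn:charts}
\{a_i\neq0,\ b_j\neq0\},\qquad\{g\neq0,\ b_j\neq0\},\qquad\{g'\neq0,\ a_i\neq0\},
\end{equation}
whose quotients by $G$ form an open cover of $Z'$. In each chart the bidegrees of the two indicated functions form a basis of $\bZ^2$. Setting these functions equal to $1$ therefore gives a slice, and $U\to Z'$ is a Zariski locally trivial $G$-torsor.

Let $U_W\subset W\times\bA^{2M}$ be the preimage of $U$, and put $W'=U_W/G$. Over each chart, the induced map $f':W'\to Z'$ is the base change of $f$ to the slice, so $f'$ is proper. The set $U_W$ is smooth and stable under $\bT\times\bS\times\Gm^{2M}$, so $W'$ is a smooth toric variety. The subtorus acting trivially on $a_1$ and $b_1$ is a complement to $G$. This identifies the dense torus of $W'$ with $\bT\times\bS'$, where $\bS'=\bS\times\Gm^{2M-2}$, and $W'\to Z_0$ is $\bT$-equivariant and $\bS'$-invariant. Finally, $U_W$ contains $W\times(\bA^M\setminus0)^2$, so its complement has codimension at least two. Hence $\cO(W')=A_{(0,0)}=R_0$.

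\medskip
\noindent\textit{Step 2: The anticanonical class.}
Let $\kappa$ be the line bundle on $W'$ obtained by descent from the pullback of $-K_W$, with its natural linearization. It is ample on the fibers of $f'$. Since $G$ is a torus, $-K_{W'}$ is the descent of the anticanonical bundle of $U_W$. The bidegrees of the coordinates on $\bA^{2M}$ add up to $(M,M)$, so
\[
-K_{W'}=\kappa+MH.
\]

The variety $W'$ depends on $M$, so we need a bound on the negativity of $\kappa$ which does not. Choose $\nu\geq1$ and finitely many $\lambda$-homogeneous sections which generate $-\nu K_W$. Let $c$ be an integer bounding the absolute values of their degrees. Both $\nu$ and $c$ are independent of $M$. If $\psi$ is one of these sections and has degree $e$, then
\[
\psi\cdot a_i^{c-e}b_j^{c+e},\qquad \psi\cdot g^{c-e}b_j^{2c},\qquad \psi\cdot (g')^{c+e}a_i^{2c}
\]
all have bidegree $(c,c)$, so they are sections of $\nu\kappa+cH$. The three factors multiplying $\psi$ are invertible on the three charts \eqref{eqn:charts}, respectively. It follows that $\nu\kappa+cH$ is globally generated.

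Now choose $M\geq2$ with $\nu M>c$. Then $-\nu K_{W'}=(\nu\kappa+cH)+(\nu M-c)H$. By Lemma \ref{lem:ample} this is ample and $W'$ is projective over $Z_0$.
\end{proof}

\subsection{Refining two factorizations}

For nonempty finite sets $I_1,\ldots,I_s$, regarded as disjoint, consider the affine scheme
\[
Z(I_1,\ldots,I_s)=\Big\{\prod_{i\in I_1}x_i=\cdots=\prod_{i\in I_s}x_i\Big\}\subset\bA^{I_1}\times\cdots\times\bA^{I_s}.
\]
In particular $Z(I)=\bA^I$. Let $T(I_1,\ldots,I_s)$ be the group of points with nonzero coordinates. Sending a matrix $(x_{ij})$ to the products of its rows and the products of its columns defines a morphism
\[
\mu_{I,J}:\bA^{I\times J}\to Z(I,J).
\]
Fix elements of $I$ and of $J$, both denoted by $1$. The homomorphism $\Gm^{I\times J}\to T(I,J)$ is a split surjection. Indeed, it restricts to an isomorphism on the subgroup of matrices whose entries outside the first row and column are all $1$.

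\begin{ex}
If $I$ and $J$ have two elements, then $Z(I,J)$ is the threefold ordinary double point. The map $\mu_{I,J}$ is its usual presentation as the quotient of $\bA^4$ by $\Gm$ with weights $(1,1,-1,-1)$.
\end{ex}

\begin{lem}\label{lem:matrix}
The morphism $\mu_{I,J}$ is a semifree tower for the torus $\Gm^{I\times J}$.
\end{lem}

\begin{proof}
We identify a monomial with its matrix of exponents $e=(e_{ij})$. For $(i,j)\in I\times J$, the linear function
\[
\lambda_{ij}(e)=e_{ij}+e_{11}-e_{i1}-e_{1j}
\]
is a cocharacter of $\Gm^{I\times J}$, which is zero if $i=1$ or $j=1$. Let $D\subset I\times J$ be a subset containing the first row and the first column. Let $N_D$ be the monoid of nonnegative integer matrices such that $\lambda_{ij}(e)=0$ for all $(i,j)\in D$. These equations say exactly that there are integers $\alpha_i$, $\beta_j$ with
\[
e_{ij}=\alpha_i-\beta_j\quad\text{for all }(i,j)\in D.
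\]
For instance, one can take $\alpha_i=e_{i1}$ and $\beta_j=e_{11}-e_{1j}$.

Given $e\in N_D$ and $c\in\bZ$, let $\alpha_i^c$ be $1$ if $\alpha_i\geq c$ and $0$ otherwise, and define $\beta_j^c$ in the same way. Let $e^c$ be the matrix with entries $\alpha_i^c-\beta_j^c$ on $D$ and $0$ elsewhere. Because $\alpha_i\geq\beta_j$ for $(i,j)\in D$, the entries of $e^c$ lie in $\{0,1\}$, and $e^c\in N_D$. We have $e^c=0$ for $|c|\gg0$, and $\sum_c e^c$ agrees with $e$ on $D$. Thus $N_D$ is generated by the finitely many matrices of the form $e^c$, together with the elementary matrices at the positions outside $D$.

Now let $(i,j)\notin D$. On these elementary matrices $\lambda_{ij}$ takes the values $0$ and $1$, while
\[
\lambda_{ij}(e^c)=e^c_{11}-e^c_{i1}-e^c_{1j}=\beta_j^c-\alpha_i^c\in\{-1,0,1\}.
\]
Therefore $\Spec\bC[N_D]\to\Spec\bC[N_{D\cup\{(i,j)\}}]$ is a semifree quotient. Starting from the first row and column and adding one position at a time, we obtain a semifree tower $\bA^{I\times J}\to\Spec\bC[N_{I\times J}]$.

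It remains to identify the target. When $D=I\times J$ we have $\alpha_i^c\geq\beta_j^c$ for all $i$ and $j$. So either every $\beta_j^c$ is $0$ and $e^c$ is a sum of full rows, or every $\alpha_i^c$ is $1$ and $e^c$ is a sum of full columns. Hence $\cO(Z(I,J))\to\bC[N_{I\times J}]$ is surjective. Both rings are domains of dimension $|I|+|J|-1$, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fano_model}]
Consider the sequence
\begin{equation}\label{eqn:tower}
\bA^{[n]^d}=Z([n]^d)\to Z([n]^{d-1},[n])\to\cdots\to Z(\underbrace{[n],\ldots,[n]}_{d})\to B,
\end{equation}
in which each arrow is a base change of some $\mu_{I,J}$. Namely, the last arrow is the base change of $\mu_{[d],[n]}$ along
\[
B\to Z([d],[n]),\qquad(t,y)\mapsto(t,\ldots,t;\,y_1,\ldots,y_n).
\]
Its source is the scheme of $d\times n$ matrices whose row products are all equal, as required. Each of the other arrows has the form $Z(I_1\times I_2,I_3,\ldots)\to Z(I_1,I_2,I_3,\ldots)$, and is the base change of $\mu_{I_1,I_2}$ along the projection to $Z(I_1,I_2)$.

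Let $Z''\to Z'$ be one of these arrows, and let $T''\to T'$ be the induced map on the groups of points with nonzero coordinates. This map is a base change of $\Gm^{I\times J}\to T(I,J)$, so it is a split surjection. Thus $\bT=\Gm^{[n]^d}$ acts on every term of \eqref{eqn:tower} through a split surjection onto the corresponding group.

Let $A^0\supset\cdots\supset A^l=\cO(Z(I,J))$ be the rings in the tower of Lemma \ref{lem:matrix}, and put $\tilde A^i=\cO(Z')\otimes_{A^l}A^i$. The decomposition of $A^{i-1}$ into graded pieces is $A^l$-linear, so $\tilde A^{i-1}$ is graded with degree zero part $\tilde A^i$. The ring $\tilde A^{i-1}$ is generated by the coordinates on $Z'$, which have degree $0$, and by the monomial generators of $A^{i-1}$, which have degree $-1$, $0$ or $1$. All of these are $T''$-eigenvectors. The cocharacter defining the grading lies in the kernel of $\Gm^{I\times J}\to T(I,J)$. It is therefore a cocharacter of $T''$, and it lifts to $\bT$.

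It follows that all of these rings are subrings of $\cO(\bA^{[n]^d})$, hence domains, and that \eqref{eqn:tower} is a semifree tower for $\bT$. Affine space is a Fano model of itself, so the theorem follows by repeated application of Proposition \ref{prop:step}.
\end{proof}

\section{Fano manifolds with three Hodge columns}\label{sect:examples}

In this section we use a Fano model of $\{t^3=y_1\cdots y_{3k}\}$ to construct our examples.

\begin{thm}\label{thm:main}
For every $k\geq1$ there is a smooth toric Fano variety $P$ and a smooth connected hypersurface $X\subset P$ such that
\begin{enumerate}
\item $\cO_P(X)$ is globally generated and $-K_P-X$ is ample,
\item $h_j(X)\neq0$ if and only if $j\in\{0,k,-k\}$, and
\item $H^1(X,T_X)=0$ if $k\geq2$.
\end{enumerate}
\end{thm}

Ample line bundles on a smooth projective toric variety are very ample. So (1) and adjunction show that $X$ is a Fano manifold with $-K_X$ very ample.

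\subsection{The construction}

From now on $d=3$ and $n=3k$, and $\pi:W\to B$ is a Fano model as in Theorem \ref{thm:fano_model}. We regard $t,y_1,\ldots,y_n$ as functions on $W$, and we put $\ell=y_1+\cdots+y_n$. Since $B$ is finite over $\bA^n$, the morphism $y:W\to\bA^n$ is projective. Every cocharacter of $T_B$ lifts to the dense torus of $W$, so we may choose
\begin{itemize}
\item a cocharacter $\rho$ for which each $y_j$ has degree $1$ and $t$ has degree $k$, and
\item for each $j\in[n]$, a cocharacter for which $y_j$ has degree $3$, $t$ has degree $1$, and the other $y_i$ have degree $0$.
\end{itemize}
Let $\theta_j$ be the vector field on $W$ generated by the latter cocharacter. It is $\rho$-invariant, and $\theta_j(\ell)=3y_j$.

\begin{construction}\label{con:X}
Let $m\geq1$. Let $\Gm$ act on $W\times\bA^m$ through $\rho$ on $W$, and with degree $1$ on the coordinates $z_1,\ldots,z_m$ of $\bA^m$. Define
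\[
Q=\big((W\times\bA^m)\setminus\{y=0,\ z=0\}\big)/\Gm.
\]
The quotient map is a Zariski locally trivial torsor, with slices $\{y_j=1\}$ and $\{z_i=1\}$. Thus $Q$ is a smooth toric variety, and $[y:z]:Q\to\bP^{n+m-1}$ is proper. Let $s_0,\ldots,s_m$ be homogeneous coordinates on $\bP^m$, and put
\[
P=Q\times\bP^m,\qquad \Psi=s_0\ell+s_1z_1+\cdots+s_mz_m,\qquad X=\{\Psi=0\}\subset P.
\]
We write $H$ and $H'$ for the hyperplane classes of $\bP^{n+m-1}$ and $\bP^m$. Then $X$ is a divisor in the globally generated class $L=H+H'$.
\end{construction}

\begin{lem}\label{lem:fano}
The hypersurface $X$ is smooth and connected. For all $m\gg0$, both $-K_P$ and $-K_P-L$ are ample.
\end{lem}

\begin{proof}
We check smoothness on the $\Gm^2$-torsor over $P$, where $\Psi$ is a function. Suppose that $d\Psi$ vanishes at some point. Differentiating in the $s_i$ gives $z=0$, so some $y_j$ is nonzero. Differentiating in the $z_i$ gives $s_1=\cdots=s_m=0$, so $s_0$ is nonzero. But then $\theta_j(\Psi)=3s_0y_j\neq0$, a contradiction. The fibers of the proper map $X\to Q$ are nonempty projective spaces, so $X$ is connected.

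For ampleness we argue as in Proposition \ref{prop:step}. We have $-K_Q=\kappa+mH$, where $\kappa$ is the descent of $-K_W$ and is ample on the fibers of $Q\to\bP^{n+m-1}$. Choose $\nu\geq 1$ and finitely many $\rho$-homogeneous sections generating $-\nu K_W$, and let $c$ be an integer bounding their degrees from above. These choices do not depend on $m$. As $\psi$ ranges over these sections, with $e$ denoting the degree of $\psi$, the products $\psi\,y_j^{c-e}$ and $\psi\,z_i^{c-e}$ generate $\nu\kappa+cH$. By Lemma \ref{lem:ample}, both $\kappa+(m-1)H$ and $\kappa+mH$ are ample on $Q$ once $\nu(m-1)>c$. The claim follows, since
\[
-K_P=(\kappa+mH)+(m+1)H',\qquad -K_P-L=(\kappa+(m-1)H)+mH'. \qedhere
\]
\end{proof}

For the rest of this section we assume that $m$ is large enough for Lemma \ref{lem:fano} to apply.

\subsection{Computation of the Hodge numbers}

Recall that a complex variety $V$ has a Hodge--Deligne polynomial $E(V)\in\bZ[u,v]$, defined by the mixed Hodge structure on its compactly supported cohomology \cite{DK}. It is additive for decompositions into locally closed subsets and multiplicative for Zariski locally trivial fibrations. If $V$ is smooth and projective, then $E(V)=\sum(-1)^{p+q}h^{p,q}(V)u^pv^q$.

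We write $\equiv$ for congruence modulo the subgroup $\bZ[uv]\subset\bZ[u,v]$. A finite disjoint union of tori has $E\equiv0$, and so does the complement of a hyperplane arrangement. The quotient $\bZ[u,v]/\bZ[uv]$ is a free $\bZ[uv]$-module. We may therefore multiply a congruence by an element of $\bZ[uv]$, and we may cancel a nonzero such factor.

Let $C=\{\ell=0,\ y\neq0\}\subset B$. It is a Zariski locally trivial $\Gm$-torsor over the variety $\Sigma\subset\bP(k,1,\ldots,1)$ of the introduction.

\begin{lem}\label{lem:fermat}
$E(\Sigma)\equiv(-1)^k(uv)^{k-1}(u^k+v^k)$.
\end{lem}

\begin{proof}
Let $\Gamma=\{\zeta\in\mu_3^n:\zeta_1\cdots\zeta_n=1\}$ act diagonally on $\bC[x_1,\ldots,x_n]$. A monomial is invariant if and only if all of its exponents are congruent modulo $3$. So the invariant ring is $\cO(B)$, with $y_j=x_j^3$ and $t=x_1\cdots x_n$. It follows that $\Sigma=V/\Gamma$, where $V\subset\bP^{n-1}$ is the Fermat cubic, and that $H^\ast(\Sigma;\bQ)=H^\ast(V;\bQ)^\Gamma$ as Hodge structures.

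Only the primitive middle cohomology of $V$ contributes modulo $\bZ[uv]$. By Griffiths' theorem \cite{Griffiths}, the residue map identifies $H^{n-2-q,q}_{\mathrm{prim}}(V)$ with the part of degree $3(q+1)-n$ in
\[
\bC[x_1,\ldots,x_n]/(x_1^2,\ldots,x_n^2).
\]
The identification is $\Gamma$-equivariant, because $\Gamma$ preserves the cubic form and has determinant one. The only invariant monomials in this ring are $1$ and $x_1\cdots x_n$. They correspond to $q=k-1$ and $q=2k-1$, so they have Hodge types $(2k-1,k-1)$ and $(k-1,2k-1)$.
\end{proof}

Let $F$ be the fiber of $\pi:W\to B$ over the identity element of $T_B$.

\begin{prop}\label{prop:hodge}
We have $E(F)\in\bZ[uv]$, the Euler characteristic $\chi(F)$ is positive, and
\[
E(X)\equiv(-1)^k(uv)^{m+k-1}E(F)\,(u^k+v^k).
\]
Consequently $h_{\pm k}(X)=\chi(F)$, and $h_j(X)=0$ for $j\notin\{0,k,-k\}$.
\end{prop}

\begin{proof}
Let $S=\{\ell=0,\ z=0\}\subset Q$, so that $S=\pi^{-1}(C)/\Gm$. The map $X\to Q$ is the projectivization of a vector bundle of rank $m$ over $Q\setminus S$, and it is a trivial $\bP^m$-bundle over $S$. Hence
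\begin{equation}\label{eqn:cayley}
E(X)=E(Q)E(\bP^{m-1})+(uv)^mE(S).
\end{equation}
Since $Q$ is toric, $E(X)\equiv(uv)^mE(S)$.

To compute $E(S)$ we decompose $B$ into the reduced subvarieties $B_I$, for $I\subset[n]$, on which $y_j\neq0$ exactly when $j\in I$. We have $B_{[n]}=T_B$. If $I\neq[n]$, then $t=0$ on $B_I$, and $y$ identifies $B_I$ with $\Gm^I$. The projection $T_B\to\Gm^I$ is then a split surjection, because $t$ and any $n-1$ of the $y_j$ are coordinates on $T_B$. So in all cases $B_I$ is a torus, on which the dense torus $T_W$ of $W$ acts through a split surjection $T_W\to B_I$.

Let $F_I$ be the reduced fiber of $\pi$ over the identity of $B_I$. Translating by a section of $T_W\to B_I$ gives an isomorphism
\[
\pi^{-1}(B_I)_{\mathrm{red}}\simeq B_I\times F_I
\]
over $B_I$. Each $T_W$-orbit in $\pi^{-1}(B_I)$ meets $F_I$ in a single orbit of the torus $\ker(T_W\to B_I)$. Thus $F_I$ is a finite disjoint union of tori, and $E(F_I)\in\bZ[uv]$. For $I=[n]$, the product $T_B\times F$ is open in $W$. So $F$ is smooth, projective and nonempty. Its cohomology is then concentrated in even degrees, and $\chi(F)>0$.

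If $I\neq[n]$, then $C\cap B_I$ is either empty or the complement of a hyperplane arrangement, so $E(C\cap B_I)\equiv0$. Therefore
\[
(uv-1)E(S)=\sum_{I}E(F_I)E(C\cap B_I)\equiv E(F)E(C\cap B_{[n]})\equiv E(F)E(C)=(uv-1)E(F)E(\Sigma).
\]
Cancelling $uv-1$ and applying Lemma \ref{lem:fermat} gives the formula for $E(X)$. The Hochschild numbers can be read off from it, because $X$ is smooth and projective.
\end{proof}

\subsection{Rigidity and the proof of the main theorem}

\begin{lem}\label{lem:rigid}
If $k\geq2$, then $H^1(X,T_X)=0$.
\end{lem}

\begin{proof}
The Bott vanishing theorem \cite[Theorem 9.3.1]{CLS} states that $H^i(P,\Omega_P^j\otimes A)=0$ for $i>0$ and $A$ ample. We have $T_P\simeq\Omega_P^{\dim P-1}(-K_P)$, so by Lemma \ref{lem:fano} neither $T_P$ nor $T_P(-L)$ has higher cohomology. Hence $H^1(X,T_P|_X)=0$, and $H^1(X,T_X)$ is the cokernel of
\[
H^0(X,T_P|_X)\to H^0(X,L|_X).
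\]

Because $H^1(P,\cO_P)=0$, every section of $L|_X$ extends to $P$. The locus removed from $W\times\bA^m$ in Construction \ref{con:X} has codimension at least two, so $H^0(Q,H)$ is the degree one part of $\cO(B)[z_1,\ldots,z_m]$. Since $t$ has degree $k\geq2$, this space is spanned by the $y_j$ and the $z_i$. Thus $H^0(P,L)$ is spanned by the products $s_i\xi$, where $0\leq i\leq m$ and $\xi$ is one of these linear forms. For $1\leq i\leq m$ we have
\[
\theta_j(\Psi)=3s_0y_j,\qquad s_0\frac{\partial\Psi}{\partial s_i}=s_0z_i,\qquad \xi\frac{\partial\Psi}{\partial z_i}=s_i\xi.
\]
The vector fields appearing here are $\Gm^2$-invariant, so they descend to $P$. Hence the cokernel vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $m\gg0$ in Construction \ref{con:X}. The three claims are Lemma \ref{lem:fano}, Proposition \ref{prop:hodge} and Lemma \ref{lem:rigid}, together with the fact that $h_0(X)\geq h^{0,0}(X)=1$.
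\end{proof}

By varying $m$ and taking products, we obtain the second part of Theorem \ref{thm:B}.

\begin{cor}\label{cor:dense}
For every $r\geq1$, the positive multiples of the vectors $(h_1(X),\ldots,h_r(X))$, with $X$ a Fano manifold, are dense in $\bR^r_{\geq0}$. In particular, a homogeneous polynomial which is nonnegative on all of these vectors is nonnegative on $\bR_{\geq0}^r$.
\end{cor}

\begin{proof}
For each $k\leq r$ fix a Fano model, and write $X_{k,m}$ for the resulting manifold. By Proposition \ref{prop:hodge},
\[
\sum_j h_j(X_{k,m})x^j=\alpha_k(m)+\beta_k(x^k+x^{-k}),
\]
where $\beta_k>0$ does not depend on $m$. The variety $S$ does not depend on $m$ either, so \eqref{eqn:cayley} shows that $\alpha_k(m)-m\chi(Q)$ is constant. The open set $\{y\neq0\}\subset Q$ is a vector bundle over a fixed variety, and its complement is a Zariski locally trivial bundle over $\bP^{m-1}$ with a fixed fiber. So $\chi(Q)$ is a polynomial in $m$, and it is positive because $Q$ is a complete toric variety. Thus $\alpha_k(m)$ is a polynomial in $m$ which tends to infinity. In particular $\alpha_k(m+1)/\alpha_k(m)\to1$.

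Given $(b_1,\ldots,b_r)\in\bR_{>0}^r$, we can therefore choose integers $m_k=m_k(\delta)$ such that $\beta_k/\alpha_k(m_k)=\delta b_k+o(\delta)$ as $\delta\to0^+$. Let $X_\delta=\prod_{k\leq r}X_{k,m_k}$, which is a Fano manifold. By the K\"unneth formula,
\[
\frac{1}{\prod_k\alpha_k(m_k)}\sum_jh_j(X_\delta)x^j=1+\delta\sum_{k=1}^rb_k(x^k+x^{-k})+o(\delta).
\]
So a positive multiple of $(h_1(X_\delta),\ldots,h_r(X_\delta))$ converges to $(b_1,\ldots,b_r)$.
\end{proof}

\section{The obstruction to mirror symmetry}

In this section we prove Theorem \ref{thm:A}. The hard Lefschetz theorem for Landau--Ginzburg models is a standard consequence of \cite{BBD}. We include the deduction, because we want it without assuming that the potential is proper.

\subsection{Recollections on Landau--Ginzburg models}

A \emph{Landau--Ginzburg model} is a pair $(Y,w)$, where $Y$ is a smooth connected quasi-projective variety and $w$ is a regular function on $Y$. There are two common definitions of its cohomology,
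\[
\Hvan^a(Y,w)=\bigoplus_{c\in\bC}H^{a-1}(w^{-1}(c),\phi_{w-c}\bQ_Y),\qquad \Hrel^a(Y,w)=H^a(Y,w^{-1}(b);\bQ),
\]
where $\phi$ denotes vanishing cycles and $b\in\bC$ is general. We say that $w$ is \emph{tame} if the cone of $Rw_!\bQ_Y\to Rw_\ast\bQ_Y$ has locally constant cohomology sheaves on $\bA^1$.

For a constructible complex $K$ on $\bA^1$, with coordinate $x$, put
\[
\Phi(K)=\bigoplus_{c\in\bC}\phi_{x-c}(K)[-1].
\]
We use the following standard facts (see \cite[Sections 4.2 and 5.2]{Dimca}). Vanishing cycles commute with proper pushforward. The functor $\Phi$ is exact for the perverse $t$-structure, so that $H^a\Phi(K)=\Phi({}^p\mathcal H^aK)$. One has $\Phi(K)=0$ if and only if $K$ has locally constant cohomology sheaves. Finally, retracting $\bC$ onto a union of paths from $b$ to the singular points of $K$ identifies $\Phi(K)$ with the fiber of $R\Gamma(\bC,K)\to K_b$. By generic base change, it follows that
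\begin{equation}\label{eqn:relative}
\Hrel^a(Y,w)\simeq H^a\Phi(Rw_\ast\bQ_Y).
\end{equation}

\begin{ex}\label{ex:tame}
If $w$ is proper, then it is tame, its critical locus $\Crit(w)$ is compact, and $\Hvan^\ast\simeq\Hrel^\ast$. More generally, suppose that $w$ extends to a proper function $\bar w$ on a smooth variety $\bar Y$, that $\bar Y\setminus Y$ is a simple normal crossings divisor, and that $\bar w$ is a submersion on each stratum of this divisor. This is the case of an equisingular horizontal boundary, as in \cite[Section 2.2]{KKP}. Let $\iota:Y\to\bar Y$ be the inclusion. Near a boundary point, $\bar w$ and the equations of the boundary components form part of a coordinate system. Hence the vanishing cycles of $\iota_!\bQ$ and $R\iota_\ast\bQ$ are zero along the boundary, and the same three conclusions follow.
\end{ex}

\begin{defn}\label{def:numerical_mirror}
A Landau--Ginzburg model $(Y,w)$ is a \emph{numerical mirror} of a smooth projective variety $X$ if there is an integer $s$ such that one of the following holds:
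\begin{enumerate}
\item $\Crit(w)$ is compact, and $\dim\Hvan^{s+j}(Y,w)=h_j(X)$ for all $j$; or
\item $w$ is tame, and $\dim\Hrel^{s+j}(Y,w)=h_j(X)$ for all $j$.
\end{enumerate}
\end{defn}

\subsection{Hard Lefschetz and the nonexistence of mirrors}

\begin{prop}\label{prop:lefschetz}
Let $(Y,w)$ be a Landau--Ginzburg model with $\dim Y=e$. Assume either that $\Crit(w)$ is compact and $V^\ast=\Hvan^\ast(Y,w)$, or that $w$ is tame and $V^\ast=\Hrel^\ast(Y,w)$. Then $V^\ast$ has an endomorphism $\eta$ of degree $2$ such that $\eta^j:V^{e-j}\to V^{e+j}$ is an isomorphism for every $j\geq0$.
\end{prop}

\begin{proof}
By resolving the closure of the graph of $w$, we obtain a dense open immersion $\iota:Y\to\bar Y$ with $\bar Y$ smooth, and a projective morphism $\bar w:\bar Y\to\bA^1$ extending $w$. Let $\eta$ be the first Chern class of an ample line bundle on $\bar Y$. The relative hard Lefschetz theorem \cite[Th\'eor\`eme 6.2.10]{BBD} states that
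\[
\eta^j:{}^p\mathcal H^{e-j}(R\bar w_\ast\bQ)\to{}^p\mathcal H^{e+j}(R\bar w_\ast\bQ)
\]
is an isomorphism for all $j\geq0$. Applying $\Phi$, we see that the conclusion of the proposition holds for
\[
\bar V^\ast=H^\ast\Phi(R\bar w_\ast\bQ)\simeq\Hvan^\ast(\bar Y,\bar w).
\]
It then holds for every direct summand of the graded $\bQ[\eta]$-module $\bar V^\ast$. We show that $V^\ast$ is such a summand.

\medskip
\noindent\textit{Case $\Crit(w)$ compact:}
The complexes $\phi_{\bar w-c}\bQ$ are supported on $\Crit(\bar w)$. The subset $\Crit(w)=\Crit(\bar w)\cap Y$ is open in $\Crit(\bar w)$, and it is closed because it is compact. So each of these complexes is the direct sum of a complex supported on $\Crit(w)$ and a complex supported on a closed set disjoint from it. There are no nonzero morphisms of any degree between complexes with disjoint closed supports, so $\eta$ preserves this decomposition. The first summands contribute $\Hvan^\ast(Y,w)$.

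\medskip
\noindent\textit{Case $w$ tame:}
The morphisms $\iota_!\bQ\to\bQ\to R\iota_\ast\bQ$ commute with cup product by $\eta$. They induce maps of graded $\bQ[\eta]$-modules
\[
H^\ast\Phi(Rw_!\bQ)\to\bar V^\ast\to H^\ast\Phi(Rw_\ast\bQ).
\]
The composite is an isomorphism by tameness, and the last term is $\Hrel^\ast(Y,w)$ by \eqref{eqn:relative}.
\end{proof}

\begin{cor}\label{cor:unimodal}
If a smooth projective variety $X$ has a numerical mirror, then $h_j(X)\geq h_{j+2}(X)$ for all $j\geq0$.
\end{cor}

\begin{proof}
Let $V^\ast$ be the cohomology of the mirror, so that $\dim V^{s+j}=h_j(X)$. The nonzero finite sequence $\dim V^a$ is symmetric about $s$ by Hodge symmetry, and about $e$ by Proposition \ref{prop:lefschetz}. Hence $s=e$. The isomorphism $\eta^{j+2}:V^{e-j-2}\to V^{e+j+2}$ factors through $V^{e+j}$, which gives the inequality.
\end{proof}

\begin{thm}\label{thm:no_mirror}
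Let $X\subset P$ be as in Theorem \ref{thm:main}, with $k\geq3$, and let $a\geq0$. Then $X\times\bP^a$ is an infinitesimally rigid hypersurface in the smooth toric Fano variety $P\times\bP^a$, its anticanonical class is very ample, and it has no numerical mirror.
\end{thm}

\begin{proof}
The anticanonical class is very ample because $-K_X$ is. Rigidity follows from the K\"unneth formula, since $H^1(X,T_X)=H^1(X,\cO_X)=0$. We have $h_j(X\times\bP^a)=(a+1)h_j(X)$. As $0<k-2<k$, this vanishes for $j=k-2$ and is positive for $j=k$. So Corollary \ref{cor:unimodal} rules out a numerical mirror.
\end{proof}

For $k=3$, the odd cohomology of $X$ occupies the same two columns as that of a rigid Calabi--Yau threefold. For $k=4$, the manifold $X$ has no odd cohomology at all.

\begin{rem}\label{rem:orbifold}
The toric boundary of $P$ is the sum of the divisor $\{z_1s_0=0\}$, which lies in the nef class $L$, and a complementary divisor in the ample class $-K_P-L$. This is a nef partition, and $X$ has the same Hodge numbers as a general member of $|L|$. So Harder and Lee's theorem \cite{HL} provides an orbifold Landau--Ginzburg model whose orbifold Hodge numbers mirror those of $X$. There is no conflict with Proposition \ref{prop:lefschetz}, because the twisted sectors enter orbifold cohomology with shifts which need not respect hard Lefschetz. Theorem \ref{thm:no_mirror} shows that no smooth quasi-projective model as in Definition \ref{def:numerical_mirror} can take the place of this orbifold, whether or not it is birational to it.
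\end{rem}

\end{document}
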